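\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\MM}{\mathbb{M}_{H}}
\newcommand{\Ma}{\mathbb{M}_{H,a}}
\newcommand{\Size}{\mathbb{S}}
\newcommand{\Rc}{\mathbf{R}}
\newcommand{\Can}{\mathscr{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\newcommand{\res}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

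\title[Failure of regularity for weighted $H$-masses]{On the failure of interior regularity \\ for minimizers of weighted $H$-masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a concave cost $H$ of the multiplicity does not prevent minimizing real $m$-currents in $\R^n$ from splitting indefinitely away from their boundary, when $2\le m\le n-2$. If $H(\theta)/\theta$ is slowly varying at the origin, as for $H(\theta)\sim\theta|\log\theta|$, we construct a continuous weight $a$, arbitrarily close to $1$, such that every minimizer of
$$\Ma(T):=\int_E a\,H(\theta)\,d\Haus^m,\qquad T=\cur{E,\tau,\theta},$$
bounded by a small multiple of the boundary of an $m$-cube has infinite size and support of Hausdorff dimension $n$. For $H(\theta)=|\theta|^\alpha$, with any $\alpha\in(0,1)$, we construct a quasiminimizer of the unweighted $H$-mass which is bounded by a round sphere and whose support is an $n$-dimensional ball. Infinite size cannot occur for such boundaries and strictly concave $H$ when $m=1$ or $m=n-1$.
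\end{abstract}

\maketitle

\section{Introduction}
Let $H$ be an even function, vanishing at the origin and concave on $[0,\infty)$. The $H$-mass of a real rectifiable $m$-current $T=\cur{E,\tau,\theta}$ is $\MM(T)=\int_EH(\theta)\,d\Haus^m$. Colombo, De Rosa, Marchese and Stuvard \cite{CDMS}, following White \cite{W99}, proved that $\MM$ is lower semicontinuous, and that a bound on $\MM$ preserves the rectifiability of finite mass limits exactly when $H$ has infinite slope at the origin. This gives an existence theory for the associated Plateau problem. The next question is whether its solutions are $m$-dimensional in a geometric sense: does $E$ have finite measure, and is $\spt T$ small? Concavity rewards the merging of nearby sheets, so one may expect the multiplicity to be bounded from below away from the boundary.

For $m=1$ and $H(\theta)=|\theta|^\alpha$ this expectation is confirmed by the interior regularity theory of branched transportation, see \cite{Xia,BCM}. In higher dimension, the results we are aware of assume a lower bound on the cost of a nonzero multiplicity: see \cite{DH} for integer multiplicities, and \cite{DZ,W24} for discrete coefficient groups. In \cite[Section 6]{DZ} there is a minimizer with non-discrete coefficients whose support is a square. Its minimality is proved by projecting it onto a segment of the same mass, which strict concavity rules out.

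We show that in the intermediate dimensions $2\le m\le n-2$ concavity cannot replace discreteness. Our main result, Theorem \ref{t:main}, covers costs of Read--Shockley type $\theta|\log\theta|$ \cite{RS}. It gives a continuous conformally flat metric in which \emph{all} the solutions of a Plateau problem with flat boundary have infinite size and $n$-dimensional support. For every power cost, Theorem \ref{t:dense} gives a quasiminimizer whose support is a ball, and which therefore has no regular points. We stress that our weights are not smooth everywhere. We do not decide whether such minimizers exist for the constant weight. The examples show that a positive answer cannot follow from comparison arguments which apply to all Euclidean quasiminimizers or, for the costs in Theorem \ref{t:main}, to all almost minimizers with a vanishing error.

That fractional multiplicities can be advantageous in codimension two goes back to Young \cite{Y}, see also \cite{Mo,W84}. Iterated coverings were used by Wermer \cite{We} to construct polynomial hulls without analytic discs, and by Schioppa \cite{Sch} to construct unrectifiable normal currents, and our surfaces are of a similar kind. Almost minimizing integral currents with large singular sets appear in \cite{GS}. The main point here is a mechanism which forces every minimizer to follow an iterated covering, against the concavity of the cost.

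\section{Notation and Main Results}
We write $\Rc_m(\R^n)$ for the space of real rectifiable $m$-currents with finite mass and compact support, and refer to \cite{F} for the general theory. For $T=\cur{E,\tau,\theta}\in\Rc_m(\R^n)$, with $\theta>0$ on $E$, we set
$$\mu_T:=H(\theta)\Haus^m\res E,\qquad \MM(T):=\mu_T(\R^n),\qquad \Size(T):=\Haus^m(E).$$
A \emph{weight} is a Borel function $a$ on $\R^n$ lying between two positive constants. We let $\Ma(T):=\int a\,d\mu_T$; this is the $H$-mass in the metric $a^{2/m}|dz|^2$. We call $T$ a \emph{minimizer} of $\Ma$ if $\Ma(T)\le\Ma(T')$ for all $T'\in\Rc_m(\R^n)$ with $\partial T'=\partial T$.

Points of $\R^n$ are written $z=(x,y)\in\R^m\times\R^{n-m}$. We let $\pi(z):=x$ and identify $\R^m$ with $\R^m\times\{0\}$. We set $D_s:=(-s,s)^m$ and $D:=D_4$, and $B_s$ is the open ball of radius $s$ centered at the origin of $\R^{n-m}$. Lebesgue measure in $\R^m$ is denoted by $|\cdot|$, and Hausdorff dimension by $\dim$.

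\begin{assumption}\label{hp}
Throughout, $H:\R\to[0,\infty)$ is even and continuous, $H(0)=0$, and $H$ is positive and concave on $(0,\infty)$. In particular $H$ is subadditive, it is non-decreasing on $[0,\infty)$, and $H(st)\ge sH(t)$ for $s\in[0,1]$.
\end{assumption}

\begin{theorem}\label{t:main}
Let $2\le m\le n-2$, let $\e\in(0,1)$, and assume that
\begin{equation}\label{e:slow}
\lim_{t\searrow0}\frac{H(2t)}{H(t)}=2.
\end{equation}
There exist $t_0>0$ and a continuous weight $a$, with $|a-1|\le\e$ and smooth outside a Cantor set $\Can\subset D\times B_1$, with the following property. If $0<\theta\le t_0$ and $T$ is any minimizer of $\Ma$ with $\partial T=\theta\,\partial\cur{D}$, then there is a nonempty compact set $\Can_T\subset\Can\cap\spt T$ such that
$$\Size(T\res B)=\infty\qquad\mbox{and}\qquad\dim(\Can_T\cap B)=n$$
for every open ball $B\subset\R^n$ which meets $\Can_T$.
\end{theorem}

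The same construction applies to costs which behave like $|\theta|^\alpha$ near the origin, for $\alpha$ close to $1$.

\begin{theorem}\label{t:power}
Let $2\le m\le n-2$ and $\e\in(0,1)$. There is $\gamma=\gamma(n,\e)>0$ such that, if
$$\liminf_{t\searrow0}\frac{H(2t)}{H(t)}>2-\gamma,$$
then the conclusion of Theorem \ref{t:main} holds with a lower semicontinuous weight in place of a continuous one, and with $\dim(\Can_T\cap B)\ge n-\e$.
\end{theorem}

\begin{remark}\label{r:exist}
Minimizers exist in both theorems if $H(t)/t\to\infty$ as $t\searrow0$ and $\inf_{t>0}H(t)/t>0$. Examples are $H(t)=t\log(e+1/t)$ and $H(t)=t^\alpha+t$. Indeed, our weights are invariant under the nearest point projection onto the closure of $D\times B_1$. Hence a minimizing sequence can be taken with supports in this set. It has bounded mass, so a subsequence converges in the flat norm. The limit is rectifiable by \cite[Lemma 5.1]{CDMS}. It is a minimizer because $\Ma(T)=\int_0^\infty\mu_T(\{a>s\})\,ds$, and $T\mapsto\mu_T(A)$ is lower semicontinuous for open $A$ by \cite[Proposition 2.5]{CDMS}.
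\end{remark}

The weight makes it expensive to leave a thin neighborhood of a surface which splits repeatedly. At each splitting, one sheet becomes $q$ sheets, which are cyclically permuted along a loop. A current can therefore favor one of them only by paying for a cut. We do not identify the minimizers. We prove that, if a minimizer follows the surface in one cell of the construction, then it does so in at least half of the cells of the next generation (Proposition \ref{p:step}).

If the oscillation of the weight is allowed to be large, all the powers $|\theta|^\alpha$ can be treated, with a stronger conclusion on the support.

\begin{theorem}\label{t:dense}
Let $2\le m\le n-2$, and assume that $H(t/2)\le\lambda H(t)$ for all $t$ and some $\lambda<1$. Let $\mathbf B$ be the open unit ball of $\R^n$. There exist $\Lambda=\Lambda(n,\lambda)$ and $T=\cur{E,\tau,\theta}\in\Rc_m(\R^n)$ with
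$$\partial T=\partial\cur{\mathbf B\cap\R^m},\qquad\MM(T)<\infty,\qquad\spt T=\overline{\mathbf B},$$
such that $T$ is the only minimizer of $\Ma$ with its boundary, where $a=1$ on $E$ and $a=\Lambda$ elsewhere. In particular, $\MM(T\res A)\le\Lambda\,\MM(T'\res A)$ whenever $T'\in\Rc_m(\R^n)$ has the same boundary as $T$ and agrees with $T$ outside a Borel set $A$.
\end{theorem}

Finally, the range of dimensions in Theorems \ref{t:main} and \ref{t:power} is optimal. This follows from a standard averaging argument, which we include for completeness.

\begin{proposition}\label{p:sharp}
Let $m=1$ or $m=n-1$, let $H$ be strictly concave on $[0,\infty)$, and let $a$ be any weight. If $T$ is a minimizer of $\Ma$ and $\partial T=\theta_0\,\partial T_0$, with $\theta_0>0$ and $T_0$ an integral current, then $T/\theta_0$ is integral. In particular, $\Size(T)<\infty$.
\end{proposition}

\section{Construction of the weight}\label{s:weight}
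We first collect three tools. Let $T$ be rectifiable, let $\Phi$ be Lipschitz, and let $b\ge0$ be Borel. The area formula and the countable subadditivity of $H$ give
\begin{equation}\label{e:push}
\int b\,d\mu_{\Phi_\sharp T}\le\int(b\circ\Phi)\,J^T\Phi\,d\mu_T,
\end{equation}
where $J^T\Phi$ is the tangential Jacobian. Next, if $\partial T=0$ in an open set $U$ and $\psi$ is a Lipschitz function, then for a.e.\ $t$ the boundary of $T\res\{\psi<t\}$ in $U$ is the rectifiable slice $\langle T,\psi,t\rangle\res U$. By the coarea formula,
\begin{equation}\label{e:slice}
\int_{t_1}^{t_2}\MM(\langle T,\psi,t\rangle\res U)\,dt\le\Lip(\psi)\,\mu_T(U\cap\{t_1<\psi<t_2\}).
\end{equation}
Lastly, we call $f\in BV(\Omega)$, $\Omega\subset\R^m$, a \emph{pure jump} function if $Df$ is concentrated on the jump set $J_f$. We then set
$$V(f):=\int_{J_f}H(f^+-f^-)\,d\Haus^{m-1}.$$
If the boundary of $f\cur\Omega$ in $\Omega$ is a rectifiable current of finite mass, then $f$ is a pure jump function and $V(f)$ is the $H$-mass of this boundary.

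\begin{lemma}\label{l:poinc}
Let $m\ge2$, and let $\Omega$ be a bounded connected Lipschitz domain in $\R^m$, or a connected finite covering of one. For every pure jump function $f$ on $\Omega$ there is $\bar f\in\R$ such that
$$\|H(f-\bar f)\|_{L^{m/(m-1)}(\Omega)}+\int_{\partial\Omega}H(f-\bar f)\,d\Haus^{m-1}\le C(\Omega)\,V(f).$$
\end{lemma}
\begin{proof}
Let $\bar f$ be a median of $f$, and let $H_k(t):=\min\{H(t),k|t|\}$, which is Lipschitz and subadditive. By the chain rule in $BV$ \cite[Section 3.10]{AFP}, both functions $H_k((f-\bar f)_\pm)$ have variation at most $V(f)$. Each of them vanishes on at least half of $\Omega$. Apply the Sobolev--Poincar\'e and trace inequalities to them, and let $k\to\infty$.
\end{proof}

Until the end of Section \ref{s:main} we assume $2\le m\le n-2$. The letters $c,C$ denote positive constants depending only on $n$. Two further dimensional constants, a small $c_0$ and a large $K$, are fixed in Sections \ref{s:step} and \ref{s:main}. The constants $c,C$ do not depend on them.

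\subsection*{The model cell}
Let $Q:=D\times B_1$, and let
$$A:=\{x\in\R^m:\ 1/2<|(x_1,x_2)|<1,\ |x_i|<1\mbox{ for }i\ge3\}.$$
Fix a closed coordinate cube $P\subset A\cap\{x_2>0\}$, and a function $\chi\in C^\infty_c(D_2\setminus\{x_1=x_2=0\})$ with $0\le\chi\le1$ and $\chi=1$ on $A$. Fix also a smooth non-decreasing function $\vartheta$ with $\vartheta=0$ on $[0,1/2]$ and $\vartheta=1$ on $[1,\infty)$.

The model depends on a number $\delta\in(0,1/2]$, an integer $q\ge4$, and a small width $w$. Put $\sigma:=c_0\delta$.

Choose $y_1,\dots,y_q\in B_{1/2}$ at mutual distances at least $cq^{-1/(n-m)}$, with indices taken modulo $q$. There are smooth paths $\beta_j:[0,2\pi]\to B_{1/2}$ with $|\beta_j'|\le C$, which take distinct values at each time, and such that $\beta_j=y_j$ on $[0,\pi]$ and $\beta_j=y_{j+1}$ near $2\pi$. To obtain them, move all the points simultaneously along segments, first from $y_j$ to a point $y_j'$ and then from $y'_j$ to $y_{j+1}$. A collision requires a difference $y_i'-y_j'$ to lie on one of two given lines. This is avoided by a generic choice of the $y_j'$, because $n-m\ge2$.

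Let $\varphi(x)\in[0,2\pi)$ be the polar angle of $(x_1,x_2)$, and set
$$u_j(x):=\sigma^2\chi(x)\beta_j(\varphi(x)),\qquad G:=\bigcup_{j=1}^q\operatorname{graph}(u_j).$$
Up to a cyclic relabeling across $\{\varphi=0\}$, the $u_j$ are smooth, with $|Du_j|\le C\sigma^2$. All the formulas below are invariant under this relabeling. The set $\tilde A:=G\cap\pi^{-1}(A)$ is a \emph{connected} $q$-fold covering of $A$. The function $d:=\frac13\min_{i\ne j}|u_i-u_j|$ is Lipschitz and positive on $\overline A$. On $P$ we have $u_j=\sigma^2y_j$, and $d$ equals a constant $d_P\ge c\sigma^2q^{-1/(n-m)}$.

Let $\rho:=c\sigma^2q^{-1/(n-m)}$, with $c$ so small that $4\rho\le d_P$, $\rho\le1/4$, and $P$ contains $N'\ge c\rho^{-m}$ disjoint cubes $x_i+2\rho D$. The \emph{children} of $Q$ are the $N:=qN'$ sets $(x_i,\sigma^2y_j)+\rho Q$. Their concentric doubles are disjoint and lie in $P\times B_{\sigma^2}$. Their \emph{bases} $x_i+\rho D$ cover at most a quarter of $D$. We note that
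\begin{equation}\label{e:count}
N\rho^m\ge cq,\qquad\mbox{and, for fixed $\delta$,}\qquad\lim_{q\to\infty}\frac{\log N}{\log(1/\rho)}=n.
\end{equation}
None of these objects depends on $w$.

Now let $0<w\le\min\{\rho,\frac12\min_{\overline A}d\}$, and define the penalization
$$p_Q(x,y):=\delta\prod_{j=1}^q\vartheta\Big(\frac{|y-u_j(x)|}w\Big).$$
It vanishes on $G$, and it equals $\delta$ at vertical distance at least $w$ from $G$. To compensate for the area of the sloping parts of $G$, we bend the fibers of $\pi$. Let $M_j:=Du_j^T(I+Du_jDu_j^T)^{-1}$, and define
$$b_Q(x,y):=\vartheta\Big(\frac{\chi(x)}{2w}\Big)\sum_{j=1}^q\Big[1-\vartheta\Big(\frac{|y-u_j(x)|}{w'}\Big)\Big]M_j(x)\big(y-u_j(x)\big)\in\R^m.$$
Here $w'$ is so small that the summands have disjoint supports over $\{\chi\ge w\}$, that $\spt b_Q\subset D_2\times B_{\sigma^2}$, and that $|Db_Q|\le C\sigma^2$. The last condition can be met because the terms containing derivatives of $M_j$ or of $\vartheta(\chi/2w)$ tend to zero with $w'$. The map $b_Q$ vanishes on $G$ and on $\pi^{-1}(P)$.

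For a map $F$ with values in $\R^m$ write $JF:=\sqrt{\det(DF\,DF^T)}$. This bounds the Jacobian of $F$ on every $m$-plane. At a point $(x,u_j(x))$ with $\chi(x)\ge2w$, the differential of $\pi+b_Q$ annihilates the normal vectors $(-Du_j^Te,e)$, and it agrees with $\pi$ on tangent vectors. Therefore
\begin{equation}\label{e:calib}
J(\pi+b_Q)(x,u_j(x))\,\sqrt{\det(I+Du_j^TDu_j)}=1.
\end{equation}
This identity is also true where $\chi=0$. It can thus fail only on a set of measure
$$e(w):=|\{0<\chi<2w\}|,$$
and $e(w)\to0$ as $w\to0$.

\subsection*{Iteration}
Consider parameters $(\delta_k,q_k,w_k)$ as above, tolerances $\eta_k\in(0,1]$, and a number $t_0>0$, such that for all $k\ge0$
\begin{gather}
\delta_k/2\le\delta_{k+1}\le\delta_k,\qquad\eta_k/2\le\eta_{k+1}\le\eta_k,\label{c1}\\
Kw_k+e(w_k)\le c_0\eta_k,\label{c2}\\
q_kH(t/q_k)\le(1+c_0\eta_k)H(t)\qquad\mbox{for }|t|\le2^{1-k}t_0.\label{c3}
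\end{gather}
They will be chosen in Section \ref{s:main}. The only \emph{cell} of generation $0$ is $Q$. A cell $Q'$ of generation $k$ is a translate of $r_kQ$, where $r_k:=\rho_0\cdots\rho_{k-1}$. We transplant to it the model with the $k$-th parameters, multiplying the values of $b_Q$ by $r_k$. This defines $p_{Q'}$, $b_{Q'}$, and the children of $Q'$, which are cells of generation $k+1$.

Let $\Can$ be the Cantor set of points which belong to a cell of each generation. Note that $|\pi(\Can)|=0$. The maps $b_{Q'}$ have disjoint supports, so
$$\Pi:=\pi+\sum_{Q'}b_{Q'}$$
is Lipschitz, is smooth outside $\Can$, and equals $\pi$ on $\Can$. For each cell, choose a smooth cutoff $\zeta_{Q'}$ which equals $1$ on $Q'$ and is supported in its double. Set
$$p_0:=p_Q,\qquad p_{k+1}:=p_k+\sum_{Q'\text{ of generation }k+1}\zeta_{Q'}\,(p_{Q'}-p_k).$$
Outside $\Can$ this sequence is locally eventually constant, and there we define
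$$p:=\lim_kp_k,\qquad a:=J\Pi+p.$$
On $\Can$ we let $p:=0$, and we let $a$ be the lower limit of its values on $\R^n\setminus\Can$. Thus $a$ is lower semicontinuous. Since $|\Pi(\Can)|=0$, inequality \eqref{e:push} gives
\begin{equation}\label{e:lower}
\MM(\Pi_\sharp S)\le\int(a-p)\,d\mu_S\qquad\mbox{for all }S\in\Rc_m(\R^n).
\end{equation}

We say that a cell of generation $k$ is \emph{normalized} when we use translated and rescaled coordinates in which it is $Q$, and omit the index $k$ from its parameters. In a normalized cell the following properties are immediate from the construction.
\begin{itemize}
\item[(a)] $0\le p\le\delta$ and $\frac12\le1-C\sigma^2\le a\le1+\delta+C\sigma^2\le2$.
\item[(b)] $p=p_Q$ outside the doubled children, and $\Pi=\pi$ outside a compact subset of $D_2\times B_{\sigma^2}$.
\item[(c)] On the part of $G$ outside the children, $a=J(\pi+b_Q)$.
\item[(d)] If $D'$ is the base of a child, then $p\ge\delta/2$ on $D'\times\{\rho\le|y-\sigma^2y_j|<d_P\}$ for every $j$.
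\end{itemize}
By (a), the weight $a$ is continuous if $\delta_k\to0$.

The next lemma lifts a flat current through all the subsequent splittings, at a small cost.

\begin{lemma}\label{l:lift}
Consider a normalized cell of generation $k$. Let $0<\theta\le2^{-k}t_0$, and let $g:D_2\to[0,2\theta]$ be a pure jump function. There is $L(g)\in\Rc_m(\R^n)$ with $\partial L(g)=\partial(g\cur{D_2})$ and
$$\Ma(L(g))\le\int_{D_2}H(g)+Cc_0\eta H(\theta)+C\sigma^2V(g).$$
\end{lemma}
\begin{proof}
The cells of generation $k+l$ contained in $Q$ will be said to have depth $l$. Their bases are equal or disjoint. Each base belongs to exactly $n_l:=q_k\cdots q_{k+l-1}$ of them, and the union $X_l$ of the bases has measure at most $4^{-l}|D|$. Iterating \eqref{c3}, we get
\begin{equation}\label{e:iter}
n_{l+1}H(t/n_{l+1})\le(1+c_0\eta)^{l+1}H(t)\qquad\mbox{for }|t|\le2\theta.
\end{equation}

Extend $g$ by zero. Let $Q'$ have depth $l$, base $D'$, center at height $y'$, and sheets $y'+u'_j$. Sum the push-forwards of $\cur{0,1}\times(g/n_{l+1})\cur{D'}$ under the maps $(s,x)\mapsto(x,y'+su_j'(x))$. Since the $u'_j$ vanish near $\partial D'$, the boundary of the resulting current is the cycle
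$$Z_{Q'}=\sum_j\frac{g\circ\pi}{n_{l+1}}\cur{\operatorname{graph}(y'+u_j')|_{D'}}-\frac{g\circ\pi}{n_l}\cur{D'\times\{y'\}}-W_{Q'}.$$
Here $W_{Q'}$ consists of $q_{k+l}$ vertical walls over $J_g\cap D'\cap D_2$, with height at most $4^{-l}\sigma^2$ and multiplicity $|g^+-g^-|/n_{l+1}$. The masses of the cycles of depth $l$ add up to at most $C4^{-l}(\theta+|Dg|(D_2))$. Hence
$$L(g):=g\cur{D_2}+\sum_{Q'\subset Q}Z_{Q'}$$
converges in mass and has the required boundary. By \eqref{e:iter}, the total cost of the walls is at most $C\sum_l4^{-l}2^{l+1}\sigma^2V(g)\le C\sigma^2V(g)$.

The other terms telescope. Over a point of $X_l\setminus X_{l+1}$ they leave $n_{l+1}$ sheets, counted with repetitions, each of multiplicity $g/n_{l+1}$. By (c) and \eqref{e:calib}, the product of $a$ and the area element of each sheet equals $1$, except over a subset of $X_l$ of measure at most $4^{-l}e(w_{k+l})\le4^{-l}c_0\eta$. There it is at most $C$. By \eqref{e:iter} and $H(g)\le2H(\theta)$, these sheets cost at most
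$$\int_{D_2}H(g)+CH(\theta)\sum_{l\ge0}4^{-l}\Big((1+c_0\eta)^{l+1}-1+2^{l+1}c_0\eta\Big)\le\int_{D_2}H(g)+Cc_0\eta H(\theta).\qedhere$$
\end{proof}

\section{Propagation to smaller cells}\label{s:step}
Let $T$ be a minimizer of $\Ma$ with $\partial T=0$ in the cell of generation $0$, and write $\mu:=\mu_T$. For a cell $Q'$ with base $D'$, define $f_{Q'}$ by $\pi_\sharp(T\res Q')=f_{Q'}\cur{D'}$. A cell of generation $k$ is \emph{good} if there is $\theta\in(0,2^{-k}t_0]$ such that, after normalization,
\begin{equation}\label{e:good}
\int_Qp\,d\mu\le\eta H(\theta),\qquad\mu(Q)\le KH(\theta),\qquad\int_DH(f_Q-\theta)\le\frac{|D|}4H(\theta).
\end{equation}

\begin{proposition}\label{p:step}
If $c_0$ is small enough and $K$ is large enough, depending only on $n$, then there are numbers $\eta_*(\delta,q)\in(0,\delta]$, independent of $H$, with the following property. If \eqref{c1}--\eqref{c3} hold and $\eta_k\le\eta_*(\delta_k,q_k)$ for all $k$, then at least half of the children of every good cell are good.
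\end{proposition}
\begin{proof}
Normalize the cell, and let $\theta$ be as in \eqref{e:good}. We denote by $C_*$ constants which depend only on $n,c_0,\delta,q$. In particular, they do not depend on $w$ or $\eta$.

\medskip
{\it Step 1: the projected multiplicity.} In $Q\cap\{|y|>\sigma\}$ we have $p=\delta$, so this set has $\mu$-measure at most $\eta H(\theta)/\delta$. By \eqref{e:slice}, there is $h\in(\sigma,2\sigma)$ such that $\pi_\sharp(T\res(D\times B_h))=f\cur D$ for a pure jump function $f$ with
\begin{equation}\label{e:Vf}
V(f)\le\frac{\eta H(\theta)}{\delta\sigma},\qquad\int_DH(f-f_Q)\le\frac{\eta H(\theta)}\delta.
\end{equation}
Let $\bar f$ be given by Lemma \ref{l:poinc}. By subadditivity,
$$|D|H(\bar f-\theta)\le\int_D\big(H(\bar f-f)+H(f-f_Q)+H(f_Q-\theta)\big)\le\Big(C_*\eta+\frac{|D|}4\Big)H(\theta).$$
If $\eta_*$ is small, then $H(\bar f-\theta)<H(\theta)/2\le H(\theta/2)$, and therefore
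\begin{equation}\label{e:fbar}
\theta/2<\bar f<3\theta/2.
\end{equation}
Let $g:=\min\{\max\{f,0\},2\theta\}$, so that $H(g)\le H(f)$ and $V(g)\le V(f)$. Where $f\ne g$ we have $|f-g|\le|f-\bar f|$ and $H(f-\bar f)\ge H(\theta)/2$. Hence, by Lemma \ref{l:poinc} and for $\eta_*$ small,
\begin{equation}\label{e:trunc}
\int_DH(f-g)\le\Big(\frac2{H(\theta)}\Big)^{\frac1{m-1}}\int_DH(f-\bar f)^{\frac m{m-1}}\le C_*\eta^{\frac m{m-1}}H(\theta)\le c_0\eta H(\theta).
\end{equation}

\medskip
{\it Step 2: improvement in the core.} Let $Y_0:=D_2\times B_h$. We claim that
\begin{equation}\label{e:core}
\int_{Y_0}p\,d\mu\le Cc_0\eta H(\theta),\qquad\mu(Y_0)\le CH(\theta).
\end{equation}
Fix a cutoff $\xi\in C_c^\infty(D_3)$ which equals $1$ on $D_2$, and set
$$\kappa(y):=\min\Big\{|y|,\frac{(|y|-h)_+}{1-2h}\Big\}\frac y{|y|},\qquad\Phi(x,y):=\big(\Pi(x,y),\,(1-\xi(x))y+\xi(x)\kappa(y)\big)\quad\mbox{in }Q.$$
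The map $\Phi$ is the identity near $\partial Q$, and we extend it by the identity. The boundary of $T\res Y_0$ is supported in $\partial Y_0$, and $\Pi=\pi$ near $\partial Y_0$. By the constancy theorem,
\begin{equation}\label{e:same}
\Phi_\sharp(T\res Y_0)=\Pi_\sharp(T\res Y_0)=\pi_\sharp(T\res Y_0)=f\cur{D_2}.
\end{equation}

Split $Q\setminus Y_0$ into the part $Y_1$ where $|y|\le w$ and the remaining part $Y_2$. On $Y_1$ we have $x\notin D_2$ and $\Phi(x,y)=(x,(1-\xi(x))y)$. Since $a=1+\delta\vartheta(|y|/w)^q$ there, we get $a\circ\Phi\le a$ and $J^T\Phi\le1+Cw$. On $Y_2$ we have $p=\delta$ and $a=1+\delta$, so $a\circ\Phi\le a+C\sigma^2$ by (a). Moreover $J^T\Phi\le1+C\sigma$ on $Y_2$, because $\Pi=\pi$ there, $|\kappa(y)-y|\le2\sigma$, and $\Lip(\kappa)\le1+C\sigma$. Using \eqref{e:push}, \eqref{e:good}, \eqref{c2} and $\sigma=c_0\delta$, we obtain
\begin{equation}\label{e:outer}
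\Ma\big(\Phi_\sharp(T\res(Q\setminus Y_0))\big)-\int_{Q\setminus Y_0}a\,d\mu\le Cw\mu(Q)+\frac{C\sigma}\delta\int_Qp\,d\mu\le Cc_0\eta H(\theta).
\end{equation}
Compare $T$ with $T':=\Phi_\sharp T-g\cur{D_2}+L(g)$, which has the same boundary. By \eqref{e:same} and \eqref{e:outer},
$$\int_{Y_0}a\,d\mu\le\Ma(L(g))+2\int_{D_2}H(f-g)+Cc_0\eta H(\theta).$$
By \eqref{e:Vf} we have $\sigma^2V(g)\le c_0\eta H(\theta)$. Thus Lemma \ref{l:lift} and \eqref{e:trunc} yield
$$\int_{Y_0}a\,d\mu\le\int_{D_2}H(g)+Cc_0\eta H(\theta).$$
This gives the second bound in \eqref{e:core}. The first one follows because, by \eqref{e:lower} and \eqref{e:same},
$$\int_{Y_0}(a-p)\,d\mu\ge\int_{D_2}H(f)\ge\int_{D_2}H(g).$$

\medskip
{\it Step 3: the sheets carry equal multiplicities.} On $A\times B_1$ define
$$\psi(x,y):=\min_j\frac{|y-u_j(x)|}{d(x)}.$$
Then $\Lip(\psi)\le C_*$. The set $\{\psi>1/2\}$ does not meet the doubled children, so $p=\delta$ there and
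\begin{equation}\label{e:shell}
\mu(\{\psi>1/2\})\le\eta H(\theta)/\delta.
\end{equation}
The set $\{\psi<1\}$ is a tubular neighborhood of $\tilde A$ contained in $Y_0$, and it projects vertically onto $\tilde A$. By \eqref{e:slice} and \eqref{e:shell}, there is $t\in(1/2,1)$ such that the projection of $T\res\{\psi<t\}$ is $F\cur{\tilde A}$, for a pure jump function $F$ with $V(F)\le C_*\eta H(\theta)$. Since $\tilde A$ is connected, Lemma \ref{l:poinc} gives a single constant $\bar F$ such that the functions $F_j(x):=F(x,\sigma^2y_j)$ satisfy
$$\sum_{j=1}^q\int_PH(F_j-\bar F)\le C_*\eta H(\theta).$$
By \eqref{e:shell} we also have $\int_PH(f-\sum_jF_j)\le\eta H(\theta)/\delta$. Together with Step 1, these bounds give $H(\bar f-q\bar F)\le C_*\eta H(\theta)$. Set $\theta':=\bar f/q$. Then $H(\theta'-\bar F)\le C_*\eta H(\theta)$ as well, and by \eqref{e:fbar}
\begin{equation}\label{e:theta}
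0<\theta'\le\theta/2\le2^{-k-1}t_0,\qquad qH(\theta')\ge H(\bar f)\ge H(\theta)/2.
\end{equation}
Let $Q'$ be a child with base $D'$, centered on the $j$-th sheet. By (d), $\int_{D'}H(f_{Q'}-F_j)\le2\eta H(\theta)/\delta$. We conclude that, if $\eta_*$ is small,
$$\int_{D'}H(f_{Q'}-\theta')\le C_*\eta H(\theta)\le\frac{|D'|}4H(\theta').$$
Hence every child satisfies the third condition in \eqref{e:good}, with multiplicity $\theta'$.

\medskip
{\it Step 4: counting.} By \eqref{e:count} and \eqref{e:theta}, $H(\theta)\le CN\rho^mH(\theta')$. The $N$ children are disjoint subsets of $Y_0$. By \eqref{e:core} and Chebyshev's inequality, at least half of them satisfy both
$$\int_{Q'}p\,d\mu\le Cc_0\eta\,\rho^mH(\theta')\qquad\mbox{and}\qquad\mu(Q')\le C\rho^mH(\theta').$$
Here $C$ depends only on $n$. Choose $c_0\le1/(2C)$ and $K\ge C$. Since $\eta_{k+1}\ge\eta/2$, these children are good.
\end{proof}

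\section{Proof of Theorems \ref{t:main} and \ref{t:power}}\label{s:main}
{\it Step 1: choice of the parameters.} Fix $\delta_0$ so small that (a) implies $|a-1|\le\e$. The widths $w_k$ are always chosen last, so that \eqref{c2} holds. We will use that, if $q\le2^i$, then
\begin{equation}\label{e:ratio}
qH(t/q)\le2^iH(2^{-i}t).
\end{equation}

For Theorem \ref{t:power} the parameters do not depend on $k$. By \eqref{e:count} we can choose $q$ with $N/2\ge\rho^{-(n-\e)}$, and we let $\eta:=\eta_*(\delta_0,q)$. By \eqref{e:ratio}, condition \eqref{c3} holds if first $\gamma$ and then $t_0$ are small enough.

For Theorem \ref{t:main}, let $\delta^{(j)}:=2^{-j}\delta_0$, and choose $q^{(j)}$ so large that the corresponding model satisfies $N/2\ge\rho^{-n+1/(j+1)}$. We form a list of triples $(\delta,q,\eta)$, starting from $(\delta^{(0)},q^{(0)},\eta_*(\delta^{(0)},q^{(0)}))$. The successor of $(\delta^{(j)},q^{(j)},\eta)$ is $(\delta^{(j+1)},q^{(j+1)},\eta)$ if $\eta\le\eta_*(\delta^{(j+1)},q^{(j+1)})$, and it is $(\delta^{(j)},q^{(j)},\eta/2)$ otherwise. Every $j$ is eventually reached. By \eqref{e:slow} and \eqref{e:ratio}, each triple satisfies $qH(t/q)\le(1+c_0\eta)H(t)$ for all small $t$. Choose $t_0$ so that, for the first triple, this is true when $|t|\le2t_0$. Let $(\delta_k,q_k,\eta_k)$ run through the list, repeating each triple finitely many times. If there are enough repetitions, then \eqref{c3} holds and
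\begin{equation}\label{e:slowly}
\log(1/\rho_k)=o(k).
\end{equation}
Condition \eqref{c1} holds by construction, and $a$ is continuous because $\delta_k\to0$. Of course \eqref{e:slowly} is also true for constant parameters.

\medskip
{\it Step 2: the first cell is good.} Let $T$ be a minimizer with $\partial T=\theta\,\partial\cur D$, where $0<\theta\le t_0$. By the constancy theorem, $\Pi_\sharp T=\pi_\sharp T=\theta\cur D$. Compare $T$ with $\theta\cur{D\setminus D_2}+L(\theta)$. By \eqref{e:lower} and Lemma \ref{l:lift},
$$|D|H(\theta)+\int_{\R^n}p\,d\mu_T\le\Ma(T)\le|D|H(\theta)+Cc_0\eta_0H(\theta).$$
This gives the first two conditions in \eqref{e:good}, if the dimensional constants $c_0$ and $K$ were fixed small and large enough. Since $p=\delta_0$ for $|y|\ge1$, we also have
$$\int_DH(f_Q-\theta)\le\mu_T(\{|y|\ge1\})\le\eta_0H(\theta)/\delta_0\le H(\theta),$$
which implies the third one.

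\medskip
{\it Step 3: conclusion.} Starting from $Q$, use Proposition \ref{p:step} to select $\lceil N_k/2\rceil$ good children of each selected cell of generation $k$. Let $\Can_T$ be the resulting Cantor set. Let $\nu$ be the probability measure on it which gives the same mass $\nu_k$ to all the selected cells of generation $k$.

In a good cell $Q'$ of generation $k$, the third condition in \eqref{e:good} shows that $f_{Q'}\ne0$ on at least three quarters of the base. Hence
\begin{equation}\label{e:size}
\Size(T\res Q')\ge r_k^m,
\end{equation}
and in particular $\Can_T\subset\spt T$.

Let $s$ be any number in $(m,n)$ for Theorem \ref{t:main}, and let $s:=n-\e>m$ for Theorem \ref{t:power}. Then $N_k/2\ge\rho_k^{-s}$ for all large $k$, so $\nu_k=O(r_k^s)$. A ball of radius $r\in[r_{k+1},r_k)$ meets at most $C$ cells of generation $k$, so its $\nu$-measure is $O(r_k^s)$. By \eqref{e:slowly} and $r_k\le4^{-k}$, this is $O(r^{s'})$ for every $s'<s$. Thus every set of positive $\nu$-measure has dimension at least $s$.

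An open ball $B$ which meets $\Can_T$ contains a selected cell, say of generation $l$. Hence $\dim(\Can_T\cap B)\ge s$. Moreover, by \eqref{e:size}, $\Size(T\res B)\ge\nu_l\nu_k^{-1}r_k^m$ for all $k\ge l$, and the right-hand side tends to infinity. \qed

\section{Proof of Theorem \ref{t:dense}}
We attach to a disc a dense family of thin tubes, along which the multiplicity decays geometrically. In this section $C$ depends only on $n$ and $\lambda$.

Let $\Sigma$ be the boundary of $D_1$ in $\R^m$, with $\cur\Sigma:=\partial\cur{D_1}$. Take a piecewise linear map from $\Sigma\times[0,1]$ to $[-1,1]^{n-1}\times[0,1]$ with the following properties. On the bottom it is a nondegenerate map of degree two onto $\Sigma$. On the top it is the translation onto $\Sigma+e_n$. It sends $\Sigma\times(0,1)$ into the interior of the box. By general position relative to the ends \cite[Chapter 5]{RoSa}, we may assume that the map is nondegenerate and that its double points in the interior form a set of dimension at most $2m-n\le m-2$. Its image is then a polyhedron $L$, which we triangulate and orient so that
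$$\partial\cur L=2\cur\Sigma-\cur{\Sigma+e_n}.$$
Every $(m-1)$-face of $L$ not contained in one of the ends belongs to exactly two $m$-simplexes, which are coherently oriented. Any two $m$-simplexes can be joined through such faces, since $\Sigma\times(0,1)$ is not disconnected by a set of codimension two.

For an integer $\ell\ge1$, let $L_i:=L+(i-1)e_n$ for $1\le i\le\ell$, and let $L_{\ell+1}:=\overline{D_1}+\ell e_n$. The polyhedron $F:=\bigcup_{i=1}^{\ell+1}L_i$ is the support of
$$S_\ell:=\sum_{i=1}^\ell2^{-i}\cur{L_i}+2^{-\ell}\cur{L_{\ell+1}},\qquad\mbox{which satisfies}\qquad\partial S_\ell=\cur\Sigma.$$
The mass and the $H$-mass of $S_\ell$ are bounded independently of $\ell$. For $R\ge3$, set
$$L_0:=\overline{D_R}\setminus D_1,\qquad X:=F\cup(\R^m\setminus D_1),\qquad U:=(-2R,2R)^{n-1}\times(-2R,\ell+2R).$$

\begin{lemma}\label{l:finger}
There is $R=R(n,\lambda)$ such that, for every $\ell$ and every rectifiable $m$-current $Z$ of finite mass without boundary in $U$,
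$$\mu_Z(F)\le2^{-2m-1}\mu_Z(L_0)+C\mu_Z(U\setminus X).$$
\end{lemma}
\begin{proof}
Write $\omega:=\mu_Z(U\setminus X)$. Until $R$ is fixed we allow $C$ to depend on it. Up to translations, $X$ has only finitely many local models, which do not depend on $\ell$. Hence there are $t_1>0$ and a Lipschitz retraction of $\{\dist(\cdot,X)<t_1\}$ onto $X$, which moves points by less than $1$, and whose Lipschitz constant, like $t_1$, is independent of $\ell$.

By \eqref{e:slice} and \eqref{e:push}, for a suitable $t<t_1$ the image $Z'$ of $Z\res(U\cap\{\dist(\cdot,X)<t\})$ under this retraction has the following properties: $\mu_{Z'-Z}(F\cup L_0)\le C\omega$, and in a neighborhood of $F\cup L_0$ the current $\partial Z'$ is rectifiable, with finite mass and with $H$-mass at most $C\omega$.

Triangulate $F\cup L_0$, using in each $L_i$ a number of simplexes and a set of shapes independent of $\ell$. The multiplicity $f$ of $Z'$ is a pure jump function on each $m$-simplex $\Delta$. Lemma \ref{l:poinc} gives constants $f_\Delta$ with
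$$\sum_\Delta\Big(\int_\Delta H(f-f_\Delta)+\int_{\partial\Delta}H(f-f_\Delta)\Big)\le C\omega.$$
On each $(m-1)$-face not contained in $\partial D_R$, the multiplicity of $\partial Z'$ is the signed sum of the traces of $f$ from the adjacent simplexes. Therefore the values of $H$ at the corresponding signed sums of the $f_\Delta$ add up to at most $C\omega$. Let $f_i$ be one of the constants $f_\Delta$ with $\Delta\subset L_i$. Using first the faces interior to each $L_i$, and then those in the spheres $\Sigma+ie_n$, we obtain
$$\sum_{i=0}^{\ell+1}\int_{L_i}H(f-f_i)\le C\omega,\qquad\sum_{i=1}^\ell H(2f_i-f_{i-1})+H(f_{\ell+1}-f_\ell)\le C\omega.$$
For $1\le i\le\ell$ we have $H(f_i)\le\lambda H(f_{i-1})+H(2f_i-f_{i-1})$. Summing these inequalities gives
$$\sum_{i=1}^{\ell+1}H(f_i)\le\frac2{1-\lambda}H(f_0)+C\omega.$$
Hence $\mu_Z(F)\le C_1H(f_0)+C\omega$, where $C_1$ does not depend on $R$. On the other hand, $|L_0|H(f_0)\le\mu_Z(L_0)+C\omega$. It suffices to choose $R$ with $|L_0|\ge2^{2m+1}C_1$.
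\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dense}]
{\it Step 1: two constructions along an arc.} Let $\Gamma\subset\mathbf B$ be a smooth embedded compact arc, parametrized by arclength, which starts with a short segment in the direction $e_n$ crossing $\R^m$ at $\Gamma(0)$, and which does not meet $\R^m$ elsewhere. Choose an orthonormal normal frame $v_1,\dots,v_{n-1}$ which equals $e_1,\dots,e_{n-1}$ on this segment. For small $r$, the map
$$\Psi(z):=\Gamma(rz_n)+r\sum_{i<n}z_iv_i(rz_n)$$
embeds $U$ into any prescribed neighborhood of $\Gamma$. Here $\ell$ is chosen so that $\Psi(F)$ comes within $Cr$ of the far end of $\Gamma$. The singular values of $D\Psi/r$ lie in $[1/2,2]$, the map $\Psi$ is a homothety near $U\cap\R^m$, and $\Psi(U)\cap\R^m=\Psi(U\cap\R^m)$.

Next, given a neighborhood of $\Gamma$, there is a Lipschitz map $\phi:\R^n\to\R^n$ with the following properties. It is the identity outside a smaller neighborhood $W'$, it maps $W'$ into itself, and it maps a still smaller neighborhood $W$ of $\Gamma$ into a smooth curve. Moreover, $\Lip(\phi)-1$ and $\sup|\phi-\mathrm{id}|$ are as small as we wish. Indeed, let $\Pr$ be the nearest point projection onto a slight prolongation of $\Gamma$, and set
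$$\phi(z):=z+\xi(\dist(z,\Gamma))\,(\Pr(z)-z),$$
where the cutoff $\xi$ equals $1$ near $0$, has small support, and makes $\sup_t|t\xi'(t)|$ small.

\medskip
{\it Step 2: construction of $T$.} Let $(z_j)_{j\ge1}$ be dense in $\mathbf B$. We choose inductively arcs $\Gamma_j$, maps $\phi_j$ and $\Psi_j$ as in Step 1, and numbers $\e_j>0$. We write
$$F_j:=\Psi_j(F),\quad P_j:=\Psi_j(L_0),\quad U_j:=\Psi_j(U),\quad X_j:=F_j\cup(\R^m\setminus\Psi_j(D_1)).$$
We denote by $U_j^*$ the open $\e_j$-neighborhood of $U_j$, and we set $X_j^*:=F_j\cup(\overline{U_j^*}\cap\R^m)$. The sets $\overline{U_j^*}\cap\R^m$ are taken so small that together they cover less than half of $\mathbf B\cap\R^m$.

At the $j$-th stage, choose $\Gamma_j$ disjoint from the compact sets $X_i^*$, $i<j$, and ending within $1/j$ of $z_j$. This is possible because $\R^m\cup\bigcup_{i<j}F_i$ is closed and has codimension at least two, so its complement in $\mathbf B$ is connected and dense. Next, choose $\phi_j$ so that $\overline{W'_j}\subset\mathbf B$ is disjoint from these sets $X_i^*$, and
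$$\Lip(\phi_j)\le2^{2^{-j}},\qquad|\phi_j-\mathrm{id}|\le2^{-j}\e_i\quad\mbox{for all }i<j.$$
Finally, choose $\Psi_j$ and $\e_j$ so that the $2\e_j$-neighborhood of $U_j$ lies in $W_j$, and $\dist(z_j,F_j)\le2/j$. Define
$$E_0:=(\mathbf B\cap\R^m)\setminus\bigcup_j\Psi_j(D_1),\qquad E:=E_0\cup\bigcup_jF_j,\qquad T:=\cur{E_0}+\sum_j(\Psi_j)_\sharp S_{\ell_j}.$$
The mass and the $H$-mass of the $j$-th term are bounded by a fixed multiple of $|\Psi_j(D_1)|$, and these cubes are disjoint. Hence $T\in\Rc_m(\R^n)$ and $\MM(T)<\infty$. By construction $\partial T=\partial\cur{\mathbf B\cap\R^m}$ and $\spt T=\overline E=\overline{\mathbf B}$. The sets $P_j$ are disjoint subsets of $E_0$.

\medskip
{\it Step 3: an inequality for cycles.} Let $Z\in\Rc_m(\R^n)$, with $\partial Z=0$ and $\MM(Z)<\infty$. Lemma \ref{l:finger}, transplanted by $\Psi_i$, gives
\begin{equation}\label{e:one}
\mu_Z(F_i)\le\tfrac12\mu_Z(P_i)+C\mu_Z(U_i\setminus X_i).
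\end{equation}
The set $U_i\setminus X_i$ contains parts of later tubes, which we now remove from the estimate. For $J>i$, let $\Phi:=\phi_{i+1}\circ\dots\circ\phi_J$. This map is $2$-Lipschitz, it moves points by less than $\e_i$, it is the identity near $X_i^*$, and $\Phi^{-1}(X_i^*)=X_i^*$. In particular, $\Phi^{-1}(U_i\setminus X_i)\subset U_i^*\setminus X_i$. For $i<j\le J$, the map $\phi_{j+1}\circ\dots\circ\phi_J$ sends $U_j^*$ into $W_j$. Since $m\ge2$, the tangential Jacobian of $\Phi$ vanishes on $U_j^*$. Apply \eqref{e:one} to the cycle $\Phi_\sharp Z$, use \eqref{e:push}, and let $J\to\infty$. We get
$$\mu_Z(F_i)\le\tfrac12\mu_Z(P_i)+C\mu_Z(O_i),\qquad O_i:=U_i^*\setminus\Big(X_i\cup\bigcup_{j>i}U_j^*\Big).$$
The sets $O_i$ are pairwise disjoint. They are also disjoint from $E$, because $E_0\cup F_i\subset X_i$, because $F_j\subset U_j^*$ for $j>i$, and because $F_j\cap U_i^*=\emptyset$ for $j<i$. Therefore
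$$\sum_i\mu_Z(F_i)\le\tfrac12\mu_Z(E_0)+C\mu_Z(\R^n\setminus E).$$
On the other hand $\pi_\sharp Z=0$, so $Z\res E_0=-\pi_\sharp(Z\res(\R^n\setminus E_0))$ and
$$\mu_Z(E_0)\le\sum_i\mu_Z(F_i)+\mu_Z(\R^n\setminus E).$$
Combining the last two inequalities, we find $C_2=C_2(n,\lambda)$ such that
\begin{equation}\label{e:null}
\mu_Z(E)\le C_2\,\mu_Z(\R^n\setminus E).
\end{equation}

\medskip
{\it Step 4: minimality.} Let $\Lambda:=C_2+1$. Every competitor of finite $H$-mass has the form $T+Z$, with $Z$ as in Step 3. By subadditivity and \eqref{e:null},
$$\Ma(T+Z)\ge\MM(T)-\mu_Z(E)+\Lambda\mu_Z(\R^n\setminus E)\ge\Ma(T)+\mu_Z(\R^n\setminus E).$$
By \eqref{e:null} again, the last term vanishes only if $Z=0$. The final assertion of the theorem follows from $1\le a\le\Lambda$.
\end{proof}

\section{Proof of Proposition \ref{p:sharp}}
Replacing $H$ by $H(\theta_0\,\cdot)$, we may assume that $\theta_0=1$. It suffices to write $T$ as an average of integral currents $T_s$ with $\partial T_s=\partial T$, which are carried by $E$ and have nonnegative multiplicities with respect to the orientation of $T$. Indeed, Jensen's inequality then shows that the average of $\Ma(T_s)$ is at most $\Ma(T)<\infty$. By minimality equality holds, and by strict concavity the multiplicity of $T$ is an integer almost everywhere.

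If $m=n-1$, write $T-T_0=\partial(u\cur{\R^n})$, where $u\in BV(\R^n)$ is a compactly supported pure jump function. For $s\in[0,1)$, set
$$T_s:=T_0+\partial(\lfloor u+s\rfloor\cur{\R^n}).$$
By the coarea formula, for a.e.\ $s$ this is an integral current and $D\lfloor u+s\rfloor$ is concentrated on $J_u$. The jump $\lfloor u^++s\rfloor-\lfloor u^-+s\rfloor$ has mean $u^+-u^-$ and takes only the integer values adjacent to its mean. Thus the multiplicity of $T_s$ is a rounding of that of $T$, and the family has the required properties.

If $m=1$, Smirnov's theorem \cite{Sm} decomposes $T$, without cancellation of mass, into a cycle and a superposition of arcs. The arcs go from the negative to the positive part of $\partial T$. The cycle vanishes, because $T$ is a minimizer and $H$ is strictly increasing. Repeat each boundary point according to its multiplicity, and share its arcs equally among its copies. The measures of the families of arcs with given endpoints then form a doubly stochastic matrix, which is an average of permutation matrices. Choose a random permutation accordingly, and then a random arc from each of the corresponding families. The sums of these arcs are the required currents $T_s$. \qed

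\end{document}
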